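\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\p{\partial}
\def\i{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Uniqueness from one passive measurement]{A short proof of uniqueness
for 1-D evolution equations from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi proved that one passive measurement determines both the
coefficient and the initial data of a wave equation on a half-line and, under
support conditions, of a convection-diffusion equation on an interval. We give
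short, self-contained proofs of both theorems, under slightly weaker
hypotheses. Each reduces to the vanishing of two explicit entire functions.
For waves this follows by separating even and odd parts, and for heat flow
from Liouville's theorem. One application of Plancherel's identity then
recovers the coefficient. The argument uses no local energy decay, eigenvalue
asymptotics, transformation operators or zero counting, and it quotes no
inverse spectral theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A passive measurement is a record of one solution of an evolution equation,
made by an observer who neither chooses nor knows the initial state. The
standard example is photo-acoustic tomography, where the initial pressure and
the sound speed must both be found from one boundary trace; see
\cite{FH13,KU23}, and \cite{FKr25} for related problems on manifolds. On a
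bounded interval, the obstacle is that an eigenfunction orthogonal to the
initial state contributes nothing to the measurement. Classical results such
as \cite{Suz83} avoid this by assuming that there is no such eigenfunction.

Feizmohammadi \cite{Fei25} obtained two one-dimensional uniqueness theorems
without genericity assumptions, one for waves and one for heat flow. With Kian
\cite{FK25}, he later studied measurements at both ends of an interval. Both
papers control the missing modes by counting zeros of entire functions, and
then appeal to inverse spectral theory. We know of no proofs of the two
theorems of \cite{Fei25} other than the original ones.

Here we prove both theorems directly. We encode the initial state in an entire
function and carry it along as a factor. It vanishes at exactly the missing
modes, so these never have to be counted. Apart from basic facts on linear
differential equations, the tools are the spectral theorem, the
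Riemann--Lebesgue lemma, Plancherel's identity, and the identity and Liouville
theorems for analytic functions. Throughout, $\R_+=(0,\infty)$ and the
coefficients of the equations are real-valued.

\subsection{Waves on a half-line}
Let $c\in C^2([0,\infty))$ be positive and constant on $[1,\infty)$, and let
$f\in H^2(\R_+)$ vanish at $0$ and on $[1,\infty)$. Denote by $u$ the finite
energy solution of
\begin{equation}\label{wave}
\begin{cases}
\p_t^2u-c^2(x)\,\p_x^2u=0 & t>0,\ x>0,\\
u(t,0)=0 & t>0,\\
u(0,x)=f(x),\quad \p_tu(0,x)=0 & x>0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm_wave}
For $j=1,2$, let $(f_j,c_j)$ be as above and let $u_j$ be the corresponding
solution of \eqref{wave}. Suppose that $f_1\not\equiv0$. If
$u_1(t,1)=u_2(t,1)$ for all $t>0$, then $f_1=f_2$ and $c_1=c_2$.
\end{theorem}

This contains \cite[Theorem 1.1]{Fei25}, where $f_j$ and $c_j-c_0$ are
supported in $(0,1)$ for a common constant $c_0$. We do not assume that the
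two speeds agree on $[1,\infty)$. The original proof uses exponential local
energy decay, a Fourier transform in a complex strip, eigenvalue asymptotics,
the Hochstadt--Lieberman theorem \cite{HL78} and unique continuation.

\subsection{Heat flow on a bounded interval}
Given $T>0$, $b\in C^1([0,1])$ and $g\in H^1_0(0,1)$, denote by
$u\in H^1(0,T;L^2(0,1))\cap L^2(0,T;H^2(0,1))$ the solution of
\begin{equation}\label{heat}
\begin{cases}
\p_tu-\p_x^2u+b(x)\,\p_xu=0 & 0<t<T,\ 0<x<1,\\
u(t,0)=u(t,1)=0 & 0<t<T,\\
u(0,x)=g(x) & 0<x<1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm_heat}
Let $\{t_k\}_{k\in\N}$ be distinct points of $(0,T)$ converging to a point of
$(0,T)$. For $j=1,2$, let $(g_j,b_j)$ be as above and let $u_j$ be the
corresponding solution of \eqref{heat}. Suppose that $g_1\not\equiv0$ and
that, for some $\varepsilon\in(0,1)$,
\begin{equation}\label{supp}
\supp g_1\subset[0,\varepsilon],\qquad
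\supp(b_1-b_2)\subset\Big[0,\frac{1-\varepsilon}{2}\Big].
\end{equation}
If $\p_xu_1(t_k,1)=\p_xu_2(t_k,1)$ for all $k\in\N$, then $g_1=g_2$ and
$b_1=b_2$.
\end{theorem}

This contains \cite[Theorem 1.2]{Fei25}, where $g_2$ must also be supported in
$[0,\varepsilon]$ and the second interval in \eqref{supp} is open on the
right. (A support condition on only one of the initial states also appears in
\cite{FK25}, for a different problem.) The original proof combines Remling's
Paley--Wiener theorem \cite{Rem02}, Levinson's density theorem \cite{Lev40},
the Gesztesy--Simon theorem on partial spectra \cite{GS00a} and unique
continuation.

\begin{remark}
It is implicit in \cite{Fei25} that the $t_k$ take infinitely many values, and
one may then pass to a subsequence of distinct points. The assumption is
needed: for fixed $b$, finitely many samples are finitely many linear
functionals of $g$, and cannot determine it.
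\end{remark}

\section{Proof of Theorem~\ref{thm_wave}}

We start with three lemmas that serve for both theorems. For $j=1,2$, let
$L_j>0$, let $V_j\in C([0,L_j])$ be real-valued, and let $h_j\in L^2(0,L_j)$.
Write $P_j=-\p_x^2+V_j$, and for $s\in\C$ define $\psi_j(x,s)$ by
\[
(P_j+s^2)\psi_j=0,\qquad \psi_j(0,s)=0,\qquad \psi_j'(0,s)=1.
\]
Primes denote spatial derivatives, and constants $C$ never depend on $x$ or
$s$. The first lemma is standard; see \cite[Chapter 1]{PT87}.

\begin{lemma}\label{lem_est}
The functions $\psi_j$ and $\psi_j'$ are even and entire in $s$. For
$|s|\geq1$ and $0\leq x\leq L_j$,
\begin{equation}\label{est}
|s\psi_j(x,s)-\sinh sx|+|\psi_j'(x,s)-\cosh sx|
\leq C|s|^{-1}e^{x|\Re s|}.
\end{equation}
In particular, $|s\psi_j|+|\psi_j'|\leq Ce^{x|\Re s|}$.
\end{lemma}

\begin{proof}
Variation of constants gives
\[
\psi_j(x,s)=\frac{\sinh sx}{s}
+\int_0^x\frac{\sinh s(x-y)}{s}\,V_j(y)\psi_j(y,s)\,dy .
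\]
The Picard iterates are even and entire in $s$ and converge locally uniformly.
Hence $\psi_j$ is even and entire, and so is $\psi_j'$, by differentiating the
equation in $x$. For $x\geq0$, both $|\sinh sx|$ and $|\cosh sx|$ are at most
$e^{x|\Re s|}$. So for $|s|\geq1$ the function
$m(x)=e^{-x|\Re s|}|s\psi_j(x,s)|$ satisfies $m(x)\leq1+\int_0^x|V_j|\,m$, and
Gronwall's inequality gives $m\leq C$. Inserting this bound in the integral
equation and in its $x$-derivative proves \eqref{est}.
\end{proof}

Introduce the even entire functions
\begin{gather*}
F_j(s)=\int_0^{L_j}h_j(x)\psi_j(x,s)\,dx,\qquad
D_j(s)=\psi_j(L_j,s),\qquad N_j(s)=\psi_j'(L_j,s),\\
A=F_1D_2-F_2D_1,\qquad B=F_1N_2-F_2N_1,\qquad W=D_1N_2-N_1D_2 .
\end{gather*}
Expanding the products gives the identity on which both proofs rest:
\begin{equation}\label{key}
D_1B-N_1A=F_1W.
\end{equation}
We need two further identities. For $U\in H^2(0,L_j)$ with $U(0)=0$,
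integration by parts gives
\begin{equation}\label{green}
\int_0^{L_j}\psi_j\,(P_j+s^2)U\,dx=U(L_j)N_j(s)-U'(L_j)D_j(s).
\end{equation}
If $L_1=L_2=L$, then integrating
$(\psi_1\psi_2'-\psi_1'\psi_2)'=(V_2-V_1)\psi_1\psi_2$ gives
\begin{equation}\label{wronski}
W(s)=\int_0^L(V_2-V_1)\,\psi_1\psi_2\,dx.
\end{equation}

The next statement is a form of the Borg--Marchenko theorem
\cite{Bor52,Mar52}. Deducing uniqueness from the completeness of products of
solutions, as in \eqref{wronski}, is an idea of Borg \cite{Bor46}. It is
carried out with transformation kernels in \cite{HL78,Ram99,GS00b}, and
Bennewitz \cite{Ben01} has a short proof of the theorem by complex analysis.
We use Plancherel's identity on a vertical line instead. The error term is
absorbed by an exponential weight with a large parameter, in the spirit of
Bukhgeim and Klibanov \cite{BK81}.

\begin{lemma}\label{lem_W}
If $W\equiv0$, then $L_1=L_2$ and $V_1=V_2$.
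\end{lemma}

\begin{proof}
On the imaginary axis, \eqref{est} gives
$0=sW(s)=\sinh\big(s(L_1-L_2)\big)+O(|s|^{-1})$. Thus
$\sin(\xi(L_1-L_2))\to0$ as $\xi\to+\infty$, which forces $L_1=L_2=:L$.

Now let $s=\tau+\i\xi$ with $\tau\geq1$ and $\xi\in\R$, and put
\[
q=V_2-V_1,\qquad M_\tau=\|q\,e^{2\tau x}\|_{L^2(0,L)} .
\]
By \eqref{est},
\[
\big|4s^2\psi_1\psi_2-(e^{2sx}+e^{-2sx}-2)\big|\leq C|s|^{-1}e^{2\tau x}.
\]
Multiply by $q$ and integrate. Since $W\equiv0$, formula \eqref{wronski} and
the Cauchy--Schwarz inequality give
\begin{equation}\label{fourier}
\left|\int_{-L}^Lq(|x|)\,e^{2\tau x}e^{2\i\xi x}\,dx-2\int_0^Lq\,dx\right|
\leq\frac{C_0M_\tau}{\sqrt{\tau^2+\xi^2}},
\end{equation}
with $C_0$ independent of $\tau$ and $\xi$. Letting $\xi\to\infty$ with $\tau$
fixed, we get $\int_0^Lq\,dx=0$ from the Riemann--Lebesgue lemma. Now square
\eqref{fourier} and integrate over $\xi\in\R$. By Plancherel's identity,
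\[
\pi M_\tau^2\leq\pi\int_{-L}^Lq(|x|)^2e^{4\tau x}\,dx
\leq C_0^2M_\tau^2\int_\R\frac{d\xi}{\tau^2+\xi^2}
=\frac{C_0^2}{\tau}\,\pi M_\tau^2 .
\]
Taking $\tau>C_0^2$ yields $M_\tau=0$, that is, $q=0$.
\end{proof}

\begin{lemma}\label{lem_AB}
If $h_1\neq0$ and $A\equiv B\equiv0$, then $L_1=L_2$, $V_1=V_2$ and $h_1=h_2$.
\end{lemma}

\begin{proof}
The Dirichlet eigenfunctions of $P_1$ are complete in $L^2(0,L_1)$, and each
is a multiple of $\psi_1(\cdot,s)$ for some $s\in\C$. Hence the linear map
$h_1\mapsto F_1$ is injective, and in particular $F_1\not\equiv0$. By
\eqref{key}, the product $F_1W$ of entire functions vanishes identically, so
$W\equiv0$. Lemma~\ref{lem_W} gives $L_1=L_2$ and $V_1=V_2$. It follows that
$0=A=(F_1-F_2)D_1$, where $D_1\not\equiv0$ by \eqref{est}. Therefore
$F_1=F_2$, and $h_1=h_2$ by injectivity.
\end{proof}

As in \cite{Fei25}, we bring both evolution equations to Schr\"odinger form by
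the Liouville transformation: for a positive $C^2$ function $r$,
\begin{equation}\label{liouville}
r^{-2}(r^2w')'=-r^{-1}P(rw),\qquad\text{where}\quad P=-\p^2+r''/r.
\end{equation}
For waves, the vanishing of $W$ says that every frequency is a transmission
eigenvalue. This link with equal measurements is due to Finch and Hickmann
\cite{FH13}. The evenness of the solution in time is exploited in
\cite{Fei25}, together with local energy decay. Below, the evenness of $A$ and
$B$ is enough.

\begin{proof}[Proof of Theorem~\ref{thm_wave}]
Let $X_j:[0,\infty)\to[0,\infty)$ be the inverse of the travel time
$x\mapsto\int_0^xc_j^{-1}$, so that $X_j'=c_j\circ X_j$. Define
\[
L_j=X_j^{-1}(1),\qquad r_j=\big(c_j(1)/X_j'\big)^{1/2},\qquad
V_j=r_j''/r_j,\qquad h_j=r_j\,(f_j\circ X_j).
\]
Then $r_j\in C^2([0,\infty))$, and on $[L_j,\infty)$ we have $r_j=1$ and
$V_j=h_j=0$. Under the substitution $x=X_j(y)$, the operator $c_j^2\p_x^2$
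becomes $r_j^{-2}\p_yr_j^2\p_y$. By \eqref{liouville}, the function
$v_j(t,y)=r_j(y)u_j(t,X_j(y))$ therefore satisfies
\[
\p_t^2v_j+P_jv_j=0,\qquad v_j|_{y=0}=0,\qquad
(v_j,\p_tv_j)|_{t=0}=(h_j,0),
\]
and $v_j(t,L_j)=u_j(t,1)$.

On the domain $H^2(\R_+)\cap H^1_0(\R_+)$, which contains $h_j$, the operator
$P_j$ is self-adjoint and bounded below. So $v_j(t)=\cos(t\sqrt{P_j})h_j$
grows at most exponentially in $H^2(\R_+)$. For large real $s$, the integral
$U_j=\int_0^\infty e^{-st}v_j(t)\,dt$ thus converges in $H^2(\R_+)$, and
\[
(P_j+s^2)U_j=sh_j,\qquad U_j(0)=0 .
\]
On $[L_j,\infty)$ we have $U_j''=s^2U_j$ with $U_j$ square integrable, so
$U_j'(L_j)=-sU_j(L_j)$. Hence \eqref{green} reads
\[
sF_j=U_j(L_j)\,(N_j+sD_j).
\]
The measurements agree, so $U_1(L_1)=U_2(L_2)$. Consequently
$F_1(N_2+sD_2)=F_2(N_1+sD_1)$, that is,
\[
B(s)+sA(s)=0 .
\]
This holds for large real $s$, and hence for all $s\in\C$. As $A$ and $B$ are
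even, we also have $B(s)-sA(s)=0$. Thus $A\equiv B\equiv0$, and
Lemma~\ref{lem_AB} gives $L_1=L_2=:L$, $V_1=V_2$ and $h_1=h_2$.

The functions $r_1$ and $r_2$ solve the same equation $r''=V_1r$ and equal $1$
on $[L,\infty)$, so $r_1=r_2$. From $X_j(y)=c_j(1)\int_0^yr_j^{-2}$ and
$X_j(L)=1$ we get $c_1(1)=c_2(1)$ and $X_1=X_2$. Now $c_j\circ X_j=X_j'$ gives
$c_1=c_2$, and $h_1=h_2$ gives $f_1=f_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm_heat}}

We keep the notation of the previous section, with $L_1=L_2=1$. This time the
measurement yields only $A\equiv0$, and the support conditions are used to
obtain $B\equiv0$. The next lemma adapts the argument of Hochstadt and
Lieberman \cite{HL78}, who divide $W$ by $D_1$ and apply Liouville's theorem;
see \cite{GS00a} for partial spectra and \cite{JLY24} for an application to
diffusion equations. In our situation $W/D_1$ could have poles at the
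unobserved eigenvalues. However, $F_1W/D_1$ is the entire function $B$, and
the factor $F_1$ costs only $e^{\varepsilon|\Re s|}$ in growth. This
observation replaces the theorems of Remling, Levinson and Gesztesy--Simon.

\begin{lemma}\label{lem_B}
Suppose that $\supp h_1\subset[0,\varepsilon]$ and that $V_1=V_2$ on
$[\frac{1-\varepsilon}{2},1]$. If $A\equiv0$, then $B\equiv0$.
\end{lemma}

\begin{proof}
Let $|s|\geq1$ and $\tau=|\Re s|$. By Lemma~\ref{lem_est}, formula
\eqref{wronski} and the support conditions,
\[
|F_1(s)|\leq C|s|^{-1}e^{\varepsilon\tau},\qquad
|W(s)|\leq C|s|^{-2}e^{(1-\varepsilon)\tau}.
\]
Since $|\sinh s|\geq\sinh\tau$, estimate \eqref{est} also provides
$\tau_0\geq1$ such that
\[
|sD_1(s)|\geq\sinh\tau-C\tau^{-1}e^\tau\geq\tfrac14e^\tau
\qquad\text{for }\tau\geq\tau_0 .
\]
By \eqref{key} we have $D_1B=F_1W$, and so $|B(s)|\leq C|s|^{-2}$ for
$\tau\geq\tau_0$. In the remaining strip $\tau\leq\tau_0$,
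Lemma~\ref{lem_est} gives $|F_j|\leq C|s|^{-1}$ and $|N_j|\leq C$, so
$|B(s)|\leq C|s|^{-1}$ by the definition of $B$. The entire function $B$ thus
tends to zero at infinity, and vanishes by Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_heat}]
Define
\[
r_j(x)=\exp\Big(\frac12\int_x^1b_j\Big),\qquad V_j=r_j''/r_j,\qquad
h_j=r_jg_j\in H^1_0(0,1).
\]
Then $b_j=-2r_j'/r_j$, so $\p_x^2-b_j\p_x=r_j^{-2}\p_xr_j^2\p_x$. By
\eqref{liouville}, $r_ju_j$ coincides for $0<t<T$ with
$v_j(t)=e^{-tP_j}h_j$, where $P_j$ has domain $H^2(0,1)\cap H^1_0(0,1)$. Since
$r_j(1)=1$ and $u_j(t,1)=0$, we have $\p_xv_j(t,1)=\p_xu_j(t,1)$.

Choose $K>0$ with $V_j+K\geq1$. The $H^2$ norm on the domain of $P_j$ is
equivalent to $\|(P_j+K)\,\cdot\,\|_{L^2}$, and $h_j$ lies in the domain
$H^1_0(0,1)$ of $(P_j+K)^{1/2}$. By the spectral theorem, $v_j$ is therefore
an analytic function of $t\in\R_+$ with values in $H^2(0,1)$, and
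$\|v_j(t)\|_{H^2}\leq Ct^{-1/2}e^{Kt}$. The analytic functions $\p_xv_1(t,1)$
and $\p_xv_2(t,1)$ agree at the points $t_k$, and hence for all $t>0$.

For real $s>\sqrt K$, the integral
\[
U_j=\int_0^\infty e^{-s^2t}v_j(t)\,dt=(P_j+s^2)^{-1}h_j
\]
converges in $H^2(0,1)$, so $U_1'(1)=U_2'(1)$. As $U_j(0)=U_j(1)=0$, formula
\eqref{green} reads
\[
F_j=-U_j'(1)\,D_j .
\]
Thus $A=F_1D_2-F_2D_1$ vanishes for these $s$, and hence identically.

By \eqref{supp}, $h_1$ is supported in $[0,\varepsilon]$, while $r_1=r_2$ and
$V_1=V_2$ on $[\frac{1-\varepsilon}{2},1]$. Lemma~\ref{lem_B} gives
$B\equiv0$, and Lemma~\ref{lem_AB} then gives $V_1=V_2$ and $h_1=h_2$ on
$(0,1)$. The functions $r_1$ and $r_2$ solve the same equation $r''=V_1r$ and
agree near $x=1$, so $r_1=r_2$. Since $b_j=-2r_j'/r_j$ and $g_j=h_j/r_j$, we
conclude that $b_1=b_2$ and $g_1=g_2$.
\end{proof}

\begin{thebibliography}{GS00b}

\bibitem[Ben01]{Ben01}
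C.~Bennewitz, \emph{A proof of the local Borg--Marchenko theorem},
Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem[Bor46]{Bor46}
G.~Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe},
Acta Math. \textbf{78} (1946), 1--96.

\bibitem[Bor52]{Bor52}
G.~Borg, \emph{Uniqueness theorems in the spectral theory of
$y''+(\lambda-q(x))y=0$}, Proc. 11th Scandinavian Congress of Mathematicians
(Trondheim, 1949), Oslo, 1952, 276--287.

\bibitem[BK81]{BK81}
A.~L.~Bukhgeim and M.~V.~Klibanov, \emph{Global uniqueness of a class of
multidimensional inverse problems}, Soviet Math. Dokl. \textbf{24} (1981),
244--247.

\bibitem[Fei25]{Fei25}
A.~Feizmohammadi, \emph{Reconstruction of 1-D evolution equations and their
initial data from one passive measurement}, SIAM J. Math. Anal. \textbf{57}
(2025); arXiv:2501.10590.

\bibitem[FK25]{FK25}
A.~Feizmohammadi and Y.~Kian, \emph{Recovery of Sturm-Liouville operators from
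partial boundary spectral data and applications}, arXiv:2509.04289.

\bibitem[FKr25]{FKr25}
A.~Feizmohammadi and K.~Krupchyk, \emph{Inverse spectral problems with sparse
data and applications to passive imaging on manifolds}, arXiv:2507.22723.

\bibitem[FH13]{FH13}
D.~Finch and K.~S.~Hickmann, \emph{Transmission eigenvalues and thermoacoustic
tomography}, Inverse Problems \textbf{29} (2013), 104016.

\bibitem[GS00a]{GS00a}
F.~Gesztesy and B.~Simon, \emph{Inverse spectral analysis with partial
information on the potential, II. The case of discrete spectrum},
Trans. Amer. Math. Soc. \textbf{352} (2000), 2765--2787.

\bibitem[GS00b]{GS00b}
F.~Gesztesy and B.~Simon, \emph{On local Borg--Marchenko uniqueness results},
Comm. Math. Phys. \textbf{211} (2000), 273--287.

\bibitem[HL78]{HL78}
H.~Hochstadt and B.~Lieberman, \emph{An inverse Sturm--Liouville problem with
mixed given data}, SIAM J. Appl. Math. \textbf{34} (1978), 676--680.

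\bibitem[JLY24]{JLY24}
X.~Jing, Z.~Li and M.~Yamamoto, \emph{Simultaneous uniqueness for a
coefficient inverse problem in one-dimensional fractional diffusion equation
from an interior point measurement}, arXiv:2410.16808.

\bibitem[KU23]{KU23}
Y.~Kian and G.~Uhlmann, \emph{Determination of the sound speed and an initial
source in photoacoustic tomography}, arXiv:2302.03457.

\bibitem[Lev40]{Lev40}
N.~Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc. Colloq. Publ.
\textbf{26}, 1940.

\bibitem[Mar52]{Mar52}
V.~A.~Marchenko, \emph{Some questions in the theory of one-dimensional linear
differential operators of the second order, I}, Trudy Moskov. Mat. Obshch.
\textbf{1} (1952), 327--420.

\bibitem[PT87]{PT87}
J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory}, Academic Press,
1987.

\bibitem[Ram99]{Ram99}
A.~G.~Ramm, \emph{Property C for ODE and applications to inverse problems},
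arXiv:math-ph/9911032.

\bibitem[Rem02]{Rem02}
C.~Remling, \emph{Schr\"odinger operators and de Branges spaces},
J. Funct. Anal. \textbf{196} (2002), 323--394.

\bibitem[Suz83]{Suz83}
T.~Suzuki, \emph{Uniqueness and nonuniqueness in an inverse problem for the
parabolic equation}, J. Differential Equations \textbf{47} (1983), 296--316.

\end{thebibliography}

\end{document}
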